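\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\bEmb}{\overline{\mathrm{Emb}}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\st}{{\ast}}

\begin{document}
\title[A short proof of Yoshioka's theorem]{A short proof of Yoshioka's theorem on 2-loop cocycles of the space of long embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoshioka showed that, for odd $n>j\geq 3$, a linear combination of 2-loop Bott--Cattaneo--Rossi graphs gives a non-trivial class of degree $3n-2j-7$ on the space of long embeddings $\R^j\to\R^n$ modulo immersions. We give a short proof. The graph cocycle is written in closed form, and the cocycle condition reduces to the identities of Jacobi and Lagrange. The dual cycle is given by one formula. The pairing is the product of three linking numbers and the weight of a single graph.
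\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\Emb(\R^j,\R^n)$ be the space of long embeddings, that is, of embeddings which agree with the linear inclusion near infinity. Configuration space integrals turn graphs into differential forms on this space. For knots the method goes back to Kontsevich \cite{Kon}, Bar-Natan \cite{Bar}, and Bott and Taubes \cite{BT}. The graphs suited to $j\geq2$, called BCR graphs, are due to Bott \cite{Bot} and to Cattaneo and Rossi \cite{CR}. Sakai and Watanabe \cite{Sak,SW} obtained non-trivial classes from graphs with at most one loop. The first class coming from graphs with two loops was found by Yoshioka.

We give a new proof of that result. (The full statement is in Section \ref{sec:main}.)

\begin{theorem*}[Yoshioka \cite{Yos1}]
Suppose that $n$ and $j$ are odd, $j\geq3$ and $n-j\geq2$. An explicit cocycle $H$ of 2-loop BCR graphs defines a closed form of degree $3n-2j-7$ on the space $\bEmb(\R^j,\R^n)$ of long embeddings modulo immersions, and this form is non-zero on an explicit cycle.
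\end{theorem*}

The proof in \cite{Yos1} has three laborious steps, and we replace each of them.
\begin{itemize}
\item There, $H$ is a table of 21 graphs, and $\delta H=0$ is a matrix computation. Here, the coefficients are derivatives of one polynomial, and $\delta H=0$ follows from the Leibniz rule.
\item There, the cycle is built from a ribbon presentation by turning one tube around another, and it is parametrized and lifted by a sequence of moves. Here, it is the graph of a function $\R^j\to\R^2$ plus six bumps, and the lift is the straight line to the linear inclusion.
\item There, the pairing needs a counting formula, proved by a series of lemmas and a limit in which the crossings shrink. Here, \emph{both} sheets of every crossing get their own parameter. This forces one vertex onto each of the six bumps, with no limit to take, and only one graph survives.
\end{itemize}

Our cycle lies in the unknot component, so we also recover the corollary that $\pi_2(\Emb(\R^3,\R^5)_\iota)\otimes\mathbb{Q}\neq0$. This group is in fact infinite-dimensional, by Budney and Gabai \cite{BG} and Watanabe \cite{Wat}. No lemma of \cite{Yos1} is used. Beyond textbook facts, we quote only the compactification of configuration spaces.

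Section \ref{sec:back} discusses earlier work and Section \ref{sec:def} fixes conventions. Section \ref{sec:main} defines $H$ and states Main Result. The cocycle is constructed in Section \ref{sec:cocycle} and the cycle in Section \ref{sec:cycle}. Section \ref{sec:lemmas} contains three lemmas on the pairing, and Section \ref{sec:proof} finishes the proof.

\section{Background}\label{sec:back}

\subsection{Later work on graphs with more than one loop}
After \cite{Yos1}, Yoshioka compared BCR graphs with hairy graphs \cite{Yos2}, modified the integrals by means of a bar complex and iterated integrals \cite{Yos3}, and detected infinitely many 2-loop and 3-loop classes \cite{Yos4}. Irikura \cite{Iri} has used the modified integrals to prove further infinite-dimensionality results in codimension two. These papers go far beyond the theorem above, but they need more machinery. In particular, \cite{Yos4} builds on the cycles and the counting formula of \cite{Yos1}. The complex of \cite{Yos2} omits the relations that come from contracting a dashed edge between black vertices, and $H$ has to satisfy those too.

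\subsection{Sources of the ideas}
Weights of graphs coming from Lie algebras, or more generally from a solution of $\{Q,Q\}=0$, are due to Bar-Natan \cite{Bar} and Kontsevich \cite{Kon}. The equation $\sum\mu_a^2=0$ below is the condition of Kostant \cite{Kos} and of Gaiotto and Witten \cite{GW} for a symplectic representation to define a Lie superalgebra. It underlies the Feynman rules with two kinds of edges in \cite{KS,KQZ}. Our solution corresponds to $\mathfrak{osp}(4|2)$, a member of the family used for Jacobi diagrams by Vogel \cite{Vog}.

The symmetries that remove hidden faces are those of \cite{Kon,BT,Sak}, and the correction terms are those of \cite{Sak,SW,Yos1}. We claim no novelty for them. Nested annuli in $\R^j$ are the planetary systems of \cite{Yos1}, which follow \cite{Sin,SW}. Spheres of resolutions of a crossing appear in \cite{CCL}, and sweeping round spheres along a plane curve is the idea of Artin's spinning \cite{Art} and of Satoh's tube map \cite{Sat}. Using $2k$ independent modifications for $k$ crossings is modelled on the relation between finite type invariants and embedding calculus \cite{Vol}.

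\section{Definition}\label{sec:def}

Throughout, $n>j\geq3$ are odd. The conventions are those of \cite{Yos1}, restricted to the graphs we need.

\subsection{The space of long embeddings}
Let $\iota\colon\R^j\to\R^n$ be the linear inclusion. An embedding or immersion is \emph{long} if it equals $\iota$ outside a fixed large disk. A point of $\bEmb(\R^j,\R^n)$ is a path $(K_t)_{0\leq t\leq1}$ of long immersions such that $K_0=\iota$ and $K_1$ is an embedding. The map $r\colon\bEmb\to\Emb$ takes the end point. A subscript $\iota$ denotes the \emph{unknot component}, which contains $\iota$ or the constant path.

A differential form on these spaces is a compatible choice of forms on the parameter manifolds of smooth families. If a closed form has a non-zero integral over a family parametrized by a closed oriented manifold, then the form and the family are both non-trivial in real (co)homology.

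\subsection{BCR graphs and graph cocycles}
\begin{definition}
Let $\G$ be the set of connected simple graphs on the vertex set $V=\{1,\dots,6\}$ with seven edges, each \emph{dashed} or \emph{solid}, in which every vertex is of one of two kinds:
\begin{itemize}
\item \emph{white}, with three dashed edges and no solid edge;
\item \emph{black}, with one dashed edge and at most two solid edges.
\end{itemize}
These are the admissible 2-loop BCR graphs of order 3 and defect 0. Edges are directed towards the larger label. In linear combinations of graphs, exchanging two labels or reversing an edge changes the sign. A \emph{chord} is a dashed edge with two black ends.
\end{definition}

To contract an edge $e$, bring it to the form $(1,2)$ by the sign rules and merge its ends into a new first vertex $0$. The edge disappears, unless it is a chord, in which case it remains as a small loop. The new vertex is white only if both ends were white. A graph with a \emph{double edge}, meaning two parallel edges of the same type, is set to zero. The coboundary is $\delta\Gamma=\sum_e\Gamma/e$.

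In a contracted graph $G$, the vertex $0$ has $0$, $2$ or $4$ dashed edges other than the small loop. This number determines its color and whether the loop is present. A \emph{splitting} of $G$ is obtained by discarding the loop, replacing $0$ by a dashed or solid edge $(1,2)$, and distributing the edges at $0$ between $1$ and $2$ in any way.

Every linear combination can be written as $\frac1{6!}\sum_{\Gamma\in\G}w(\Gamma)\Gamma$ with a function $w$ that obeys the sign rules. Collecting the terms of its coboundary, we see that it is a cocycle if and only if
\begin{equation}\label{eq:rel}
\sum_{\Gamma\in\G\text{ a splitting of }G}w(\Gamma)=0\qquad\text{for every $G$ without double edges.}
\end{equation}

\subsection{Configuration space integrals}
Let $\Gamma\in\G$ and let $K$ be a long embedding. A \emph{configuration} assigns a point $x_v\in\R^j$ to each black vertex and a point $x_v\in\R^n$ to each white vertex. Their positions in $\R^n$, which are $K(x_v)$ and $x_v$ respectively, must be distinct. Orient the space $C_\Gamma(K)$ of configurations by the order of the vertices. A dashed edge has a direction in $S^{n-1}$, and a solid edge has a direction in $S^{j-1}$, measured in the source. Let $\omega(\Gamma)$ be the product, over all edges, of the pull-backs of the round volume forms of total volume one.

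\begin{definition}
$I(\Gamma)$ is the integral of $\omega(\Gamma)$ along the fibers $C_\Gamma(K)$.
\end{definition}

This respects the sign rules because $n$ and $j$ are odd. If $\Gamma$ has $t$ white vertices, it has $3+t$ dashed and $4-t$ solid edges. So $t\leq4$, and $I(\Gamma)$ has degree
\[
(n-1)(3+t)+(j-1)(4-t)-nt-j(6-t)=3n-2j-7.
\]

\begin{notation}
Let $\Inj$ be the space of linear injections $\ell\colon\R^j\to\R^n$. It is homotopy equivalent to the Stiefel manifold $V_{n,j}$. For $A\subset V$ with $\#A\geq2$, let $\Gamma_A$ be the induced subgraph. Let $B_A(\ell)$ be the space of configurations of $A$ for the embedding $\ell$, modulo dilations and translations along $\ell(\R^j)$. If $A$ has no black vertex, we divide by all translations. Put
\[
\alpha(\Gamma_A)=\int_{B_A}\omega(\Gamma_A)\in\Omega^*(\Inj).
\]
\end{notation}

\begin{prop}[{\cite{AS,BT}, \cite[Sections 3 and 5]{Sak}}]\label{prop:cpt}
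The spaces $C_\Gamma(K)$ and $B_A(\ell)$ can be compactified, in smooth families, to manifolds with corners over which the direction maps extend smoothly. The codimension one faces of $C_\Gamma(K)$ are the following.
\begin{itemize}
\item[(a)] The points of a set $A$ with $\#A\geq2$ collide. The face is a bundle over the space of configurations of the collision point and the other vertices. Its fiber is $B_A(\ell)$, where $\ell$ is the differential of $K$ at the collision point (irrelevant if $A$ is white). Edges of $\Gamma_A$ take their directions from $B_A(\ell)$, and the others from the base.
\item[(b)] The points of a non-empty set $A$ go to infinity. The directions of the edges meeting $A$ factor through the space of configurations of $A$ for $\iota$ that avoid the origin, modulo dilations.
\end{itemize}
The codimension one faces of $B_V(\ell)$ are as in (a), with $A\neq V$.
\end{prop}

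A face of type (a) is \emph{principal} if $\#A=2$, \emph{hidden} if $3\leq\#A\leq5$, and \emph{anomalous} if $A=V$. Faces of type (b) are \emph{infinite}. By Stokes' formula, $dI(\Gamma)$ and $d\alpha(\Gamma)$ are the sums of the integrals of $\omega(\Gamma)$ along the respective faces, up to a sign independent of $\Gamma$.

\section{Main Result}\label{sec:main}

Give the polynomials in $(q,p)\in\R^4\times\R^4$ the Poisson bracket $\{f,g\}=\partial_qf\cdot\partial_pg-\partial_pf\cdot\partial_qg$. Let $\mu_1,\dots,\mu_6$ be the functions $L_{kl}=q_kp_l-q_lp_k$ with $k<l$, and let
\[
\mu_7=q\cdot p,\qquad \mu_8=\tfrac12(|q|^2-|p|^2),\qquad \mu_9=\tfrac{\sqrt{-1}}2(|q|^2+|p|^2).
\]
We have $\{L_{kl},L_{lm}\}=L_{mk}$ for distinct $k,l,m$, and $\{\mu_7,\mu_8\}=2\sqrt{-1}\,\mu_9$ together with its cyclic permutations. The remaining pairs commute. Hence $\{\mu_a,\mu_b\}=\sum_cf_{abc}\mu_c$ with $f_{abc}$ totally antisymmetric. Adjoin anticommuting variables $\xi_1,\dots,\xi_9$ and put
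\[
Q=\sum_a\xi_a\mu_a-\frac16\sum_{a,b,c}f_{abc}\,\xi_a\xi_b\xi_c .
\]
Take one copy of all the variables for each vertex $v$, marked by a superscript $(v)$. All the $\xi$'s anticommute. To a dashed edge and to a solid edge $(u,v)$ we attach, respectively, the operators
\[
\Delta^\theta_{uv}=\sum_a\partial_{\xi_a^{(v)}}\partial_{\xi_a^{(u)}},\qquad
\Delta^\eta_{uv}=\partial_{q^{(u)}}\cdot\partial_{p^{(v)}}-\partial_{p^{(u)}}\cdot\partial_{q^{(v)}} .
\]

\begin{definition}\label{def:H}
For any graph $\Gamma$ on $V$ with directed dashed and solid edges, the \emph{weight} $w(\Gamma)$ is the value of
\[
\Bigl(\prod_{e}\Delta_e\Bigr)\,Q^{(1)}Q^{(2)}\cdots Q^{(6)}
\]
at $\xi=0$, $q=(1,0,0,0)$, $p=(0,1,0,0)$ in every copy. Set $H=\frac1{6!}\sum_{\Gamma\in\G}w(\Gamma)\Gamma$.
\end{definition}

The operators commute with each other and are antisymmetric in $u,v$, and $Q$ is odd. So $w$ obeys the sign rules. It is real, because the imaginary terms of $Q$ are those containing $\xi_9$, and these are used in pairs.

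\begin{theorem}\label{thm:main}
Let $n$ and $j$ be odd, with $j\geq3$ and $n-j\geq2$.
\begin{enumerate}
\item $H$ is a non-zero graph cocycle. Every cocycle in the span of $\G$, in particular that of \cite{Yos1}, is a multiple of $H$.
\item The form $\overline z=r^*I(H)+\overline c(H)$ of degree $3n-2j-7$ on $\bEmb(\R^j,\R^n)$ is closed, where $\overline c(H)$ is the correction term \eqref{eq:cbar}. The family
\[
\psi\colon S^{n-3}\times(S^{n-j-2})^2\times(S^0)^3\longrightarrow\Emb(\R^j,\R^n)_\iota
\]
defined by \eqref{eq:psi} has a lift $\overline\psi$ with $\overline z(\overline\psi)=\pm48$. Hence $[\overline z]$ and $[\overline\psi]$ are non-trivial.
\item If $H^{3n-j-6}_{dR}(V_{n,j})=0$, there is a closed form $z=I(H)+c(H)$ on $\Emb(\R^j,\R^n)$ with $z(\psi)=\pm48$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:main}
$\pi_2(\Emb(\R^3,\R^5)_\iota)\otimes\mathbb{Q}\neq0$, and $\pi_{j-1}(\bEmb(\R^j,\R^{j+2})_\iota)\otimes\mathbb{Q}\neq0$ for every odd $j\geq3$.
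\end{cor}

\section{Construction of the cocycle}\label{sec:cocycle}

\subsection{$H$ is a graph cocycle}

\begin{lemma}\label{lem:cocycle}
The weight $w$ satisfies \eqref{eq:rel}.
\end{lemma}

\begin{proof}
In $(\Delta^\theta_{12}+\Delta^\eta_{12})\,Q^{(1)}Q^{(2)}$, set the two copies of the variables equal. The result is
\[
\sum_c\Bigl(\mu_c-\frac12\sum_{a,b}f_{abc}\xi_a\xi_b\Bigr)^2+\sum_{a,b}\xi_a\xi_b\{\mu_a,\mu_b\}
=\sum_c\mu_c^2+\frac14\sum_c\Bigl(\sum_{a,b}f_{abc}\xi_a\xi_b\Bigr)^2 .
\]
The last term vanishes by the Jacobi identity, and
\[
\sum_c\mu_c^2=\sum_{k<l}L_{kl}^2+(q\cdot p)^2-|q|^2|p|^2=0
\]
by Lagrange's identity. Place this zero function at the vertex $0$ of $G$ and $Q$ at the other vertices. Apply the operators of the edges of $G$ other than the small loop, and evaluate. By the Leibniz rule, each derivative at $0$ is the sum of the derivatives at $1$ and at $2$. So the weights of \emph{all} the splittings of $G$ add up to zero.

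It remains to see that a splitting outside $\G$ has weight zero. The part of $Q$ linear in $\xi$ is quadratic in $(q,p)$, and the rest is cubic in $\xi$ and constant in $(q,p)$. Thus the weight vanishes unless every vertex is white or black. A splitting has no double edge, since $G$ has none. Finally, a dashed edge parallel to a solid edge gives the factor
\begin{equation}\label{eq:parallel}
\Delta^\theta_{uv}\Delta^\eta_{uv}\,Q^{(u)}Q^{(v)}=\sum_a\Delta^\eta_{uv}\,\mu_a^{(u)}\mu_a^{(v)}=0 .
\end{equation}
Indeed, put $\varepsilon_k=q_k^{(u)}p_k^{(v)}-p_k^{(u)}q_k^{(v)}$. Then $L_{kl}$ contributes $\varepsilon_k+\varepsilon_l$, for a total of $3\sum_k\varepsilon_k$, while each of $\mu_7,\mu_8,\mu_9$ contributes $-\sum_k\varepsilon_k$.
\end{proof}

We need the value of only one weight. Let $\mathsf S$ be the graph with solid edges $(1,2)$, $(2,3)$, $(4,5)$, $(5,6)$ and chords $(1,3)$, $(4,6)$, $(2,5)$. See Figure \ref{fig}.

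\begin{lemma}\label{lem:48}
$w(\mathsf S)=\pm48$.
\end{lemma}

\begin{proof}
By definition $w(\mathsf S)=\pm\sum_c\nu_c^2$, where $\nu_c$ is the value of $\sum_a\Delta^\eta_{23}\Delta^\eta_{12}\,\mu_a^{(1)}\mu_c^{(2)}\mu_a^{(3)}$. By \eqref{eq:parallel} we may replace $\Delta^\eta_{23}$ by $\Delta^\eta_{13}+\Delta^\eta_{23}$. By the Leibniz rule, $\nu_c$ is then the value of
\[
\sum_a\{\{\mu_a,\mu_c\},\mu_a\}=\Bigl(\sum_{a,b}f_{abc}^2\Bigr)\mu_c=
\begin{cases}4\mu_c&(c\leq6),\\-8\mu_c&(c\geq7).\end{cases}
\]
At the chosen point $L_{12}=1$, $\mu_9=\sqrt{-1}$, and the other $\mu_c$ vanish. So $\sum_c\nu_c^2=16-64$.
\end{proof}

\subsection{Uniqueness of $H$}
The next lemma serves only to identify $H$ with the cocycle of \cite{Yos1}.

\begin{lemma}\label{lem:unique}
The solutions of \eqref{eq:rel} form a space of dimension at most one.
\end{lemma}

\begin{proof}
Fix a solution, and let each graph stand for its weight. Contracting an edge between a white and a black vertex creates no double edge, and \eqref{eq:rel} then expresses the graph through graphs with fewer white vertices. So it suffices to consider graphs with no white vertex. Their four solid edges form two paths, which may be single vertices, and at most one cycle. Write the paths as words and the cycle in parentheses, with equal letters for the ends of a chord. There are eleven graphs:
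\begin{gather*}
\mathsf L=abc|abc,\quad \mathsf T=abc|acb,\quad \mathsf S=aba|cbc,\quad \mathsf U=ab|acbc,\quad \mathsf V=ab|cabc,\\
a|abcbc,\quad a|bacbc,\quad a|bcabc,\quad a|bcacb,\quad a|bc|(abc),\quad a|b|(acbc).
\end{gather*}
None of the contractions below creates a double edge. Contracting $a$ shows that the graphs of the second row are, in order and up to sign, $0$, $\mathsf U$, $\mathsf T$, $\mathsf L$, $\mathsf V$ and $a|bcacb$. Contracting $b$ in $\mathsf T$ and in $\mathsf S$ gives
\[
\mathsf T=\pm\mathsf U\pm\mathsf V,\qquad \mathsf S=\pm\mathsf L\pm\mathsf L .
\]
Now let three stars denote the neighbors of a white vertex. In $a\st|a\st\st$, contracting the dashed edge at the first star gives $\pm\mathsf L\pm\mathsf T$, and doing so at the last star gives $\pm\mathsf U$. The graph $a\st|\st a\st$ has weight zero, because exchanging its last two stars is an odd automorphism. Contracting at its last star gives $\mathsf V=\pm\mathsf U$. Hence $\mathsf U=0$ forces $\mathsf V$, $\mathsf T$, $\mathsf L$, $\mathsf S$ and then all weights to vanish.
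\end{proof}

\begin{rem}
The relation $\mathsf S=\pm\mathsf L\pm\mathsf L$ gives $w(\mathsf L)=\pm24$. In \cite{Yos1} the graph $\mathsf L$, which has four automorphisms, has coefficient $-\frac14$. So the normalization used there is $\pm H/24$. We make no other use of that table.
\end{rem}

\subsection{Vanishing of contributions of faces}

\begin{lemma}\label{lem:faces}
Infinite, principal and hidden faces contribute nothing to $dI(H)$ or to $d\alpha(H)$.
\end{lemma}

\begin{proof}
\emph{Infinite faces.} Suppose that $A$ has $b$ black and $t$ white vertices, and meets $e_\theta$ dashed and $e_\eta$ solid edges. Then $2e_\theta\geq b+3t$. Also $e_\theta+e_\eta\geq b+t$, because $\Gamma$ is connected and is not a tree. The product of the forms of these edges is pulled back from a manifold of dimension $jb+nt-1$. It vanishes, since its degree exceeds this dimension by
\[
(n-j-2)(e_\theta-t)+(j-1)(e_\theta+e_\eta-b-t)+(2e_\theta-b-3t)+1>0 .
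\]

\emph{Principal faces.} By symmetry take $A=\{1,2\}$. The fiber $B_A$ is a sphere of positive dimension, so the integral is zero unless $e=(1,2)$ is an edge. Use as coordinates the collision point and the vector from the first point to the second. As $n$ and $j$ are odd, these are positively oriented whatever the two colors are. The integral over the sphere is then $1$, or a fixed form on $\Inj$ if $e$ is a chord. Thus the integral along the face depends only on $G=\Gamma/e$. If $G$ has a double edge, the integrand contains the square of a volume form and vanishes. The other terms cancel by \eqref{eq:rel}.

\emph{Hidden faces.} We show that $w(\Gamma)\,\alpha(\Gamma_A)=0$ for $3\leq\#A\leq5$. There are two standard cases in which $\alpha(\Gamma_A)=0$.
\begin{itemize}
\item[(i)] $\Gamma_A$ is disconnected, or it has a univalent vertex which is white or has a black neighbor. Translate one component, or slide that vertex along its edge. This changes no direction. Since $\#A\geq3$, it gives a non-zero tangent vector to $B_A$, which annihilates the integrand.
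\item[(ii)] $\Gamma_A$ has a bivalent vertex $v$ which is white or has two solid edges in $\Gamma_A$. Let $u,u'$ be its neighbors. The involution $x_v\mapsto x_u+x_{u'}-x_v$, taken in $\R^n$ or $\R^j$ respectively, is defined almost everywhere. It reverses the orientation and preserves the integrand.
\end{itemize}
If a dashed edge leaves $A$, then (i) or (ii) applies at its end in $A$. So assume that none does, and that $\Gamma_A$ is connected. Every vertex has an odd number of dashed edges, so $\#A$ is even. Hence $\#A=4$, and the other two vertices are the ends of a chord. Let $m$ be the number of solid edges meeting this chord. Then $\Gamma_A$ has $6-m$ edges, and $1\leq m\leq3$ because $\Gamma$ and $\Gamma_A$ are connected.

If $m=1$, contract the chord. Relation \eqref{eq:rel} reads $2w(\Gamma)=0$.

If $m=2$, apply $x\mapsto-x$ to all points of $A$. Each of the four edge forms changes sign, so the integrand is preserved. The orientation is reversed, because $B_A$ is open in a sphere of even dimension.

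If $m=3$, then $\Gamma_A$ is a tree. If all its vertices are black, (i) applies. Otherwise it is a white vertex with three black leaves. Exchanging two leaves preserves the integrand and reverses the orientation.
\end{proof}

\subsection{Correction terms for anomalous faces}\label{sec:corr}
By Lemma \ref{lem:faces}, the form $\alpha=\alpha(H)$ on $\Inj$ is closed. Its degree is $(3n-2j-7)+(j+1)=3n-j-6$. By the same lemma,
\[
dI(H)=\pm\int_{\R^j}D^*\alpha,\qquad\text{where } D(x,K)=dK_x .
\]
The map $D$ is constant for large $x$, so the integrand has compact support in $\R^j$. On $\bEmb$, put $\overline D(t,x,(K_t))=d(K_t)_x$ and
\begin{equation}\label{eq:cbar}
\overline c(H)=\pm\int_{[0,1]\times\R^j}\overline D^{\,*}\alpha .
\end{equation}
Since $\alpha$ is closed and $\overline D$ is constant at $t=0$, Stokes' formula gives $d\overline c(H)=\pm r^*\int_{\R^j}D^*\alpha$. We take the sign in \eqref{eq:cbar} for which $\overline z=r^*I(H)+\overline c(H)$ is closed.

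If $H^{3n-j-6}_{dR}(V_{n,j})=0$, write $\alpha=d\lambda$ and put $c(H)=\pm\int_{\R^j}D^*\lambda$. For the right sign, $z=I(H)+c(H)$ is closed on $\Emb(\R^j,\R^n)$.

\section{Construction of the cycle}\label{sec:cycle}

\subsection{Two curls and six annuli}
Write $\R^n=\R^{n-2}\times\R^2$ and $\R^{n-2}=\R^j\times\R^{n-j-2}$. We call the component in $\R^2$ the \emph{height}. Let $\gamma_1$ and $\gamma_2$ be the following polygonal arcs in $\R^2$, with their corners slightly rounded (Figure \ref{fig}):
\begin{align*}
\gamma_1&:\ (-4,1),\ (1,1),\ (1,3),\ (-3,3),\ (-3,0),\ (0,0),\\
\gamma_2&:\ (4,2),\ (-1,2),\ (-1,4),\ (3,4),\ (3,0),\ (0,0).
\end{align*}
Each has one curl, with double points $o_1=(-3,1)$ and $o_2=(3,2)$. They cross at $o_3=(-1,3)$, and their other common points play no role. Let $O_i$ be the closed disk of radius $\frac14$ about $o_i$. The arc $\gamma_i$ runs through diameters of $O_i$, $O_3$, $O_i$ in this order. Parametrize it smoothly by $\rho\geq0$, so that it is constant near $0$, zero for $\rho\geq4$, and regular in between. We arrange that it traverses these diameters with unit speed for $|\rho-k|\leq\frac14$, $k=1,2,3$.

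\begin{figure}[htpb]
\centering
\begin{tikzpicture}[scale=0.7]
\draw[thick,->,rounded corners] (-4,1)--(1,1)--(1,3)--(-3,3)--(-3,0)--(-0.1,0);
\draw[thick,gray,->,rounded corners] (4,2)--(-1,2)--(-1,4)--(3,4)--(3,0)--(0.1,0);
\draw (-3,1) circle (0.25); \draw (3,2) circle (0.25); \draw (-1,3) circle (0.25);
\node at (-2.45,1.45) {$o_1$}; \node at (2.45,2.45) {$o_2$}; \node at (-1.55,3.45) {$o_3$};
\node[left] at (-4,1) {$\gamma_1$}; \node[right] at (4,2) {$\gamma_2$};
\node[below] at (0,0) {$0$};
\begin{scope}[xshift=7.5cm,yshift=0.5cm]
\draw[thick] (0,0)--(0,3); \draw[thick] (2,0)--(2,3);
\draw[thick,dashed] (0,1.5)--(2,1.5);
\draw[thick,dashed] (0,0) .. controls (-1.5,0.7) and (-1.5,2.3) .. (0,3);
\draw[thick,dashed] (2,0) .. controls (3.5,0.7) and (3.5,2.3) .. (2,3);
\foreach \x in {0,2} \foreach \y in {0,1.5,3} \fill (\x,\y) circle (0.09);
\node[below] at (0,0) {$1$}; \node[left] at (0,1.5) {$2$}; \node[above] at (0,3) {$3$};
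\node[below] at (2,0) {$4$}; \node[right] at (2,1.5) {$5$}; \node[above] at (2,3) {$6$};
\end{scope}
\end{tikzpicture}
\caption{The arcs $\gamma_1,\gamma_2$ (left) and the graph $\mathsf S$ (right)}\label{fig}
\end{figure}

Let $\e\in\R^j$ be a unit vector, $c_1=0$ and $c_2=15\e$. Define $h\colon\R^j\to\R^2$ by
\[
h(x)=\gamma_1(|x-c_1|)+\gamma_2(|x-c_2|).
\]
The two terms have disjoint supports. The preimage of $O_1\cup O_2\cup O_3$ consists of the six annuli
\[
X_{3(i-1)+k}=\bigl\{\,c_i+(k+s)\sigma\ \bigm|\ |s|\leq\tfrac14,\ \sigma\in S^{j-1}\bigr\}\qquad(i=1,2;\ k=1,2,3).
\]
The pairs $(X_1,X_3)$, $(X_4,X_6)$ and $(X_2,X_5)$ are mapped to perpendicular diameters of $O_1$, $O_2$ and $O_3$ respectively.

\subsection{The cycle and its lift}
To each annulus $X_v$ we attach a sphere $Y_v$ of parameters and a displacement $F_v(y,\sigma)\in\R^j\times\R^{n-j-2}$.
\[
\begin{array}{c|l|c}
v&\text{the sphere }Y_v&F_v(y,\sigma)\\ \hline
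1,\,4&\{0,3\}\subset\R&(y\sigma,0)\\
3,\,6&\{(y',y'')\in\R\times\R^{n-j-2}\mid (y'-1)^2+|y''|^2=1\}&(y'\sigma,y'')\\
2&\{y\in\R^{n-2}\mid |y-5\e|=5\}&y\\
5&\{0,-10\e\}&y
\end{array}
\]
Orient the spheres. The two points of a $0$-sphere have opposite signs. Then $Y=\prod_vY_v$ is a closed oriented manifold of dimension $2(n-j-2)+(n-3)=3n-2j-7$.

\begin{definition}
Let $\beta\colon\R\to[0,1]$ be smooth and supported in $(-\frac14,\frac14)$, with $\beta(0)=1$. For $y=(y_1,\dots,y_6)\in Y$ put
\begin{equation}\label{eq:psi}
\psi_y(x)=
\begin{cases}
\bigl(x+\beta(s)F_v(y_v,\sigma),\ h(x)\bigr)&\text{if }x\in X_v,\\
\bigl(x,\ h(x)\bigr)&\text{otherwise}.
\end{cases}
\end{equation}
Let $\overline\psi_y$ be the path $t\mapsto(1-t)\iota+t\psi_y$.
\end{definition}

\begin{lemma}\label{lem:emb}
Each $\overline\psi_y$ is a path of long immersions, and each $\psi_y$ is an embedding.
\end{lemma}

\begin{proof}
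Let $t>0$. Off the annuli, $(1-t)\iota+t\psi_y$ is the graph of a function. On $X_v$ it sends each sphere $\{s=\text{const}\}$ by a similarity onto a round sphere of constant height, since the radial displacements are non-negative. That height moves with non-zero speed in $s$. So the map is an immersion.

Two points with the same image under $\psi_y$ have the same height. If that height is not one of the $o_i$, then they both lie off the annuli or both lie on one sphere, and so they are equal. At the height $o_1$ or $o_2$ there are two spheres. One has radius $1$ or $4$. The other has the same center in $\R^j$, has radius $3+y'$, and is displaced by $y''$. They are disjoint, because $y''=0$ forces $3+y'\in\{3,5\}$. At the height $o_3$ there are two spheres of radius $2$, whose centers $y_2$ and $15\e+y_5$ are at least $5$ apart.
\end{proof}

\begin{lemma}\label{lem:unknot}
Each $\psi_y$ lies in the unknot component.
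\end{lemma}

\begin{proof}
Within its component of $Y$, move $y$ to a point with $y_2=0$ and $y_3''=y_6''=0$. Then move $y_5$ linearly to $0$. The centers at the height $o_3$ stay at least $5$ apart, so this is an isotopy. The embedding is now standard outside the two disjoint balls $|x-c_i|\leq7$, and on each of them it has the form
\[
c_i+\rho\sigma\longmapsto\bigl(c_i+R(\rho)\sigma,\ \gamma_i(\rho)\bigr).
\]
Here $R(\rho)=\rho$ off the annuli and $0<R<7$ on them. This is the spin of the arc $(R,\gamma_i)$ in $[0,7]\times\R^2$. An isotopy of the arc, supported in the interior of this slab, spins to an isotopy of the embedding. The projection $\gamma_i$ of the arc has only one crossing, which a first Reidemeister move removes. Once the projection has no crossing, deform $R$ linearly to $\rho$, and then the height linearly to $0$.
\end{proof}

\section{Some lemmas for computing the pairing}\label{sec:lemmas}

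We use the following observation repeatedly. A top-degree form which is pulled back by a projection forgetting $y_v$ has integral zero. Indeed, it vanishes if $\dim Y_v>0$, and otherwise the two points of $Y_v$ cancel.

Put $M=Y\times X_1\times\dots\times X_6$, and let $\G_0\subset\G$ be the set of graphs with no white vertex. Such a graph has four solid edges and three disjoint chords.

\begin{lemma}[Localization]\label{lem:local}
The forms $\overline c(H)$ and $c(H)$ integrate to zero over $\overline\psi$ and $\psi$ respectively, and
\[
I(H)(\psi)=\sum_{\Gamma\in\G_0}w(\Gamma)\int_M\omega(\Gamma).
\]
\end{lemma}

\begin{proof}
The maps $\psi_y$ and $\overline\psi_y$ depend on $y_v$ only inside $X_v$. Cut each domain of integration into pieces, according to which annulus, if any, contains each of its points in $\R^j$. All the integrals converge absolutely. On a piece with no point in some $X_v$, neither the domain nor the integrand involves $y_v$, so the integral is zero. Thus six points in $\R^j$ are needed, one in each annulus. The correction terms have only one such point, and a graph with a white vertex has at most five. By the sign rules, the $6!$ ways to assign the vertices to the annuli contribute equally to the sum over $\G_0$, which cancels the factor $1/6!$ in $H$.
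\end{proof}

Let $\sigma_v$ be the angular coordinate on $X_v$, and let $\eta_v$ be the pull-back by $\sigma_v$ of the unit volume form of $S^{j-1}$.

\begin{lemma}[Solid edges]\label{lem:solid}
Let $\Gamma\in\G_0$. Then $\int_M\omega(\Gamma)=0$ unless the solid edges are $(1,2)$, $(4,5)$, one of $(1,3),(2,3)$, and one of $(4,6),(5,6)$. In that case the product of their forms may be replaced by $\eta_2\eta_3\eta_5\eta_6$ without changing the integral.
\end{lemma}

\begin{proof}
The form of a solid edge comes from $\prod_vX_v$. If we add to it an exact form $d\chi$ on $\prod_vX_v$, the integrand changes by $d(\chi\wedge\omega')$, where $\omega'$ is the product of the other edge forms. On the face $x_v\in\partial X_v$ of $M$, the form $\chi\wedge\omega'$ does not involve $y_v$, because $\beta$ vanishes there. So by Stokes' formula the integral does not change.

Let $(u,v)$ be a solid edge with $u<v$. If $u\leq3<v$, its direction stays in a hemisphere, so its form is exact. Otherwise $X_v$ surrounds $X_u$, and moving $x_u$ to their common center is a homotopy from the direction map to $\sigma_v$. So each of the four solid forms may be replaced by $0$ or by $\eta_v$ with $v\in\{2,3,5,6\}$. As $\eta_v^2=0$, each of these four values must occur once.
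\end{proof}

Now fix $\sigma_2,\sigma_3,\sigma_5,\sigma_6$. Let $Z_v$ be the chain in $\R^n$ swept out by $\psi_y(x_v)$ as $y_v$ and the remaining coordinates of $x_v$ vary. It is a cycle, because $\psi_y(x_v)$ is independent of $y_v$ on $\partial X_v$. The six cycles are disjoint, and
\begin{gather*}
\dim Z_1=\dim Z_4=j,\qquad \dim Z_3=\dim Z_6=n-j-1,\\
\dim Z_2=n-2,\qquad \dim Z_5=1 .
\end{gather*}
By Gauss's formula, the integral of the form of a chord $(u,v)$ over $Z_u\times Z_v$ is the linking number of $Z_u$ and $Z_v$, up to sign. We take this number to be zero when the dimensions do not add up to $n-1$.

\begin{lemma}[Chords]\label{lem:link}
The linking number of $Z_u$ and $Z_v$ is $\pm1$ for the pairs $\{1,3\}$, $\{4,6\}$, $\{2,5\}$, and zero for the other pairs. It does not depend on the fixed angles.
\end{lemma}

\begin{proof}
Independence follows from continuity, so we may take $\sigma_2=\sigma_5$. For any of the other pairs, the two cycles lie in disjoint convex sets of the form $\R^{n-2}\times O_i$, so they are unlinked.

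The cycle $Z_1$ bounds the chain obtained by letting $y_1$ run over $[0,3]$. This chain and $Z_3$ lie over perpendicular diameters of $O_1$. So they can meet only at the height $o_1$, where $\beta=1$, and transversality can be checked in the slice $\R^{n-2}\times\{o_1\}$. In this slice the chain is the shell $1\leq|x|\leq4$ in $\R^j$, and $Z_3$ is the sphere of points $((3+y')\sigma_3,y'')$. They meet once, transversally, at $3\sigma_3$. The same argument applies to $Z_4$ and $Z_6$.

Similarly, $Z_5$ bounds the chain obtained by letting $y_5$ run from $0$ to $-10\e$. In the slice at $o_3$, after a translation by $-2\sigma_2$, this chain is the segment from $5\e$ to $15\e$, and $Z_2$ is the sphere $Y_2$. They meet once, transversally, at $10\e$.
\end{proof}

\section{Proof of Main Result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Lemmas \ref{lem:cocycle}, \ref{lem:48} and \ref{lem:unique}. The forms $\overline z$ and $z$ are closed by Subsection \ref{sec:corr}. Lemmas \ref{lem:emb} and \ref{lem:unknot} provide the cycle and its lift.

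Let $\Gamma\in\G_0$. By Lemma \ref{lem:solid} and Fubini's theorem, $\int_M\omega(\Gamma)$ is either zero or, up to sign, the product of the linking numbers of the three chords. By Lemma \ref{lem:link}, this product is $\pm1$ if the chords are $(1,3)$, $(4,6)$, $(2,5)$, and zero otherwise. Since $\Gamma$ is simple, its solid edges must then be $(1,2)$, $(2,3)$, $(4,5)$, $(5,6)$. So only $\mathsf S$ contributes, and Lemmas \ref{lem:local} and \ref{lem:48} give
\[
\overline z(\overline\psi)=I(H)(\psi)=\pm w(\mathsf S)=\pm48 .
\]
Under the hypothesis of (3), the same lemmas give $z(\psi)=I(H)(\psi)=\pm48$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $n=j+2$. Then $Y$ is a disjoint union of spheres $S^{j-1}$, and $\overline z$ is non-zero on one of them. This sphere has infinite order in homology, and hence in homotopy. By Lemma \ref{lem:unknot}, it lies in a component of $\bEmb$ over $\Emb_\iota$. Concatenation with a fixed loop of long immersions is a homotopy equivalence from that component to $\bEmb_\iota$. This proves the second assertion.

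The manifold $V_{5,3}$ has the real cohomology of $S^2\times S^7$ \cite{MT}, so $H^6_{dR}(V_{5,3})=0$. By (3), the closed form $z$ is non-zero on a $2$-sphere in $\Emb(\R^3,\R^5)_\iota$. This proves the first assertion.
\end{proof}

\end{document}
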